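\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\vep}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}

\begin{document}

\title{Displacement energy and monotone Lagrangian tori in flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Kim, Kim and Park proved that a monotone flag manifold $G/B$ contains infinitely many inequivalent monotone Lagrangian tori, apart from five types of small rank. We give a short proof that uses no cluster algebras and covers every $G/B$ other than $\CP^1$. An explicit degeneration embeds a piece of $\C^3\times T^*T^{n-3}$ in $G/B$. This piece contains lifts of a sequence of Vianna's tori, and a rough estimate of displacement energy separates infinitely many of them. The same estimate also reproves the statement for the original family of cluster tori.
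\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Call two Lagrangian submanifolds \emph{equivalent} if a symplectomorphism of the ambient manifold carries one onto the other. Chekanov \cite{Che96} found the first exotic monotone torus, and he detected it through the displacement energies of the tori around it. Vianna \cite{Via16,Via17} constructed infinitely many inequivalent monotone tori in $\CP^2$ and in other del Pezzo surfaces, see also \cite{GM22}. These tori have since been lifted to higher dimensions: to $\C^3$ by Brendel \cite{Bre25}, to $\CP^n$ by Chanda--Hirschi--Wang \cite{CHW23}, and to quadrics, cubics, $(\CP^1)^n$ and $\SL_3(\C)/B$ by Diogo--Tonkonog--Vianna--Wu \cite{DTVW26}.

Flag manifolds of general Lie type were treated by Cho--Kim--Kim--Park. Their main result \cite[Theorem D]{CKKP24} gives infinitely many inequivalent monotone tori in $G/B$ when $G$ is not of type $A_1,A_2,A_3,A_4$ or $B_2$. They attach a torus to each seed of a cluster algebra, by way of the dual canonical basis, Newton--Okounkov polytopes and toric degenerations. They then count holomorphic disks on these tori. Finally, they find large entries in exchange matrices, using the Felikson--Tumarkin classification and a computation in each of five Lie types. In \cite{CKKP26} they extend this method to simply laced partial flag varieties.

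The present paper gives a proof that needs none of these ingredients. It is the same for all groups with a simple factor of rank at least two. It also settles the types $A_2,A_3,A_4,B_2$, which are left as a question in \cite[Remark 5.2]{CKKP24}. Type $A_2$ is contained in \cite{DTVW26}, and the other three appear to be new.

\subsection{Main results}

Throughout, $(X,\omega)$ is a closed simply connected symplectic manifold of dimension $2n$ with $[\omega]=c_1(X)$. For a Lagrangian torus $L$ and a small class $u\in H^1(L;\R)$, let $L(u)$ be the nearby torus with flux $u$. We write $e$ for displacement energy in $X$. A continuous, positively homogeneous function $f\colon H^1(L;\R)\to\R$ is called a \emph{slope bound} for $L$ if
\[
e(L(u))\le 1-f(u)\quad\text{for all $u$ in a dense subset of a neighborhood of $0$.}
\]
Slope bounds come from explicit displacements. Our first observation is that they suffice to separate tori, so that no invariant has to be computed.

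\begin{propx}[Proposition~\ref{prop:criterion}]\label{propA}
Let $L_k\subset X$ be monotone Lagrangian tori with slope bounds $f_k$. Suppose that there are numbers $c_k\to\infty$ such that $f_k(u)+f_k(-u)\ge c_k$ for all integral classes $u$ outside some proper subspace of $H^1(L_k;\R)$. Then the $L_k$ represent infinitely many equivalence classes.
\end{propx}

Next we describe a local source of such sequences. Let $n\ge3$, and put $m_i=\pi|z_i|^2$ on $\C^3$. Inside $\C^3\times T^*T^{n-3}$ consider
\begin{equation}\label{eq:model}
Y=\{m_1+m_2+m_3=3,\ m_3\le1\}\times T^{n-3},\qquad L_0=\{m_1=m_2=m_3=1\}\times T^{n-3},
\end{equation}
where $T^{n-3}$ is the zero section. A \emph{monotone chart} in $X$ is a symplectic embedding of a neighborhood of $Y$ that takes $L_0$ to a monotone torus.

\begin{propx}[Proposition~\ref{prop:local}]\label{propB}
If $X$ has a monotone chart, then it contains infinitely many pairwise inequivalent monotone Lagrangian tori.
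\end{propx}

Let $G$ be a simply connected semisimple complex algebraic group and $B$ a Borel subgroup. We scale the anticanonical K\"ahler form $\omega_{2\rho}$ on $G/B$ so that its class is $c_1$.

\begin{propx}[Proposition~\ref{prop:chart}]\label{propC}
If $G$ has a simple factor of rank at least two, then $(G/B,\omega_{2\rho})$ has a monotone chart.
\end{propx}

The only flag manifolds left are the products $(\CP^1)^r$, which reduce to \cite{Via17}. We arrive at the main theorem, which contains \cite[Theorem D]{CKKP24}.

\begin{thmx}\label{thmD}
For every $G\ne\SL_2(\C)$ of positive rank, the flag manifold $(G/B,\omega_{2\rho})$ contains infinitely many pairwise inequivalent monotone Lagrangian tori.
\end{thmx}

The proof occupies Sections~\ref{sec:energy}--\ref{sec:flag}. Its only input from holomorphic curves, for the groups in Proposition~\ref{propC}, is Chekanov's lower bound for displacement energy.

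The version of the theorem in the body of \cite{CKKP24}, Theorem 5.1 there, adds that the tori can be taken from the cluster family. Section~\ref{sec:cluster} is a supplement that derives this from Proposition~\ref{propA} as well. It uses the known construction of the cluster polytopes, but no disk counts and no classification of mutation finite matrices.

\begin{thmx}[Theorem~\ref{thm:cluster}]\label{thmE}
If $G$ has a simple factor not of type $A_1,A_2,A_3,A_4$ or $B_2$, then the tori attached to the seeds of $\C[U^-_{w_0}]$ are monotone and represent infinitely many equivalence classes.
\end{thmx}

Several ideas below are borrowed. Studying $u\mapsto e(L(u))$ is the method of Chekanov and Chekanov--Schlenk \cite{Che96,CS10}. The tori in Proposition~\ref{propB} are built from Brendel's lifts of Vianna's tori, and \cite{Bre25} is the closest earlier work. There the lifts are distinguished inside Darboux charts when they are small, whereas monotonicity in $G/B$ prescribes their size. That a nodal slide preserves most fibers up to Hamiltonian isotopy is taken from \cite{Bre25,BHS24,Sch25}. Embedding toric domains by degenerating sections to their leading terms is due to Kaveh \cite{Kav19}, and was applied to coadjoint orbits in \cite{FLP18}. The leading term $z_1\cdots z_n$ in Lemma~\ref{lem:exponents} appears in Knutson's work \cite{Knu09}. What is added here is the chart of Proposition~\ref{propC}, and the observation that a partial upper bound on the energy is enough.

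\section{Displacement energy near a monotone torus}\label{sec:energy}

In this section we fix conventions, recall how toric fibers are displaced, and prove Proposition~\ref{propA}.

\subsection{Nearby tori and reduction}

Circle actions have period one. Let $L\subset X$ be a Lagrangian torus with Maslov index $\mu$. The homomorphism $\omega-\frac12\mu$ on $\pi_2(X,L)$ vanishes on spheres, so it descends to a class
\[
\delta_L\in H^1(L;\R).
\]
The torus is monotone exactly when $\delta_L=0$. In that case every disk on $L$ has integer area, because $\mu$ is even.

The torus $L(u)$ is the graph of a small closed $1$-form of class $u$ in a Weinstein neighborhood of $L$. It is well defined up to Hamiltonian isotopy, and $\delta_{L(u)}=\delta_L+u$. If $L$ is a regular fiber of a Lagrangian torus fibration, then $L(u)$ is the fiber whose action coordinates are shifted by $u$.

Suppose that a torus acts in a Hamiltonian fashion on an open subset of a symplectic manifold, freely on a level set of the moment map, with reduced space $M$. A compactly supported Hamiltonian on $M$ can be pulled back to the level set, extended, and cut off without increasing its oscillation. The resulting flow covers the original one. Hence \emph{Hamiltonian isotopies lift from $M$, and lifting does not increase displacement energy}. A special case is the method of probes \cite{McD11,ABM14}.

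\begin{lemma}\label{lem:probe}
Suppose that an open subset of $X$ is toric over a relatively open subset of a polyhedron. Let $I$ be a chord in this subset with integral direction $w$. Assume that its ends lie in the relative interiors of facets whose integral normals pair with $w$ to $\pm1$. Then the fiber over an interior point of $I$, other than the midpoint, has displacement energy at most the lattice distance from that point to either end.
\end{lemma}

\begin{proof}
The preimage of $I$ reduces to a smooth sphere. The fiber becomes a circle bounding two disks whose areas are the two distances. Such a circle can be displaced with energy arbitrarily close to the smaller area.
\end{proof}

\subsection{A criterion}

Chekanov's theorem \cite{Che98} states that, for any compatible almost complex structure $J$, the energy $e(L)$ is at least the smallest area of a nonconstant $J$-holomorphic sphere or disk with boundary on $L$. We combine it with a form of Fukaya's trick.

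\begin{lemma}\label{lem:lower}
Let $L$ be a monotone torus, and fix a norm on $H^1(L;\R)$. There is a constant $C$ such that $e(L(u))\ge1-C|u|$ for all small $u$.
\end{lemma}

\begin{proof}
Fix $J$ and the metric $\omega(\cdot,J\cdot)$. Take a Weinstein neighborhood in which $L(u)=T^n\times\{u\}$. Cutting off the translation by $-u$ gives diffeomorphisms $\psi_u$ of $X$ with $\psi_u(L(u))=L$ and $\|\psi_u^*\omega-\omega\|_{C^0}\le C|u|$.

Let $\varphi$ be a $J$-holomorphic disk on $L(u)$ of area $a>0$. Its Riemannian area is also $a$, so the symplectic area of $\psi_u\circ\varphi$ differs from $a$ by at most $C|u|a$. When $C|u|<1$, that area is positive. It is an integer, so $(1+C|u|)a\ge1$ and hence $a\ge 1-C|u|$. Nonconstant holomorphic spheres have area at least $1$. Now apply Chekanov's theorem.
\end{proof}

\begin{proposition}[Proposition~\ref{propA}]\label{prop:criterion}
Under the hypotheses of Proposition~\ref{propA}, a monotone torus $L$ is equivalent to only finitely many of the $L_k$.
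\end{proposition}

\begin{proof}
Choose a basis of $H^1(L;\Z)$ and a norm in which its elements have length one. Let $C$ be given by Lemma~\ref{lem:lower}. Suppose that a symplectomorphism takes $L_k$ to $L$, and use it to identify their cohomology groups. Then $e(L_k(u))=e(L(u))$, so $f_k(u)\le C|u|$ on a dense subset of a neighborhood of $0$. By continuity and homogeneity this holds for all $u$. Some basis element $u$ lies outside the given proper subspace. Therefore $c_k\le f_k(u)+f_k(-u)\le2C$.
\end{proof}

\section{Infinitely many tori in a monotone chart}\label{sec:local}

Here we establish the following.

\begin{proposition}[Proposition~\ref{propB}]\label{prop:local}
A monotone chart in $X$ contains monotone tori $L_k$, $k\ge2$, that satisfy the hypotheses of Proposition~\ref{propA}.
\end{proposition}

The set $Y$ reduces to the part of $\CP^2$ lying over a neighborhood of one edge of the moment triangle. We mutate alternately at the two ends of that edge, and then lift the resulting tori to $X$.

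\subsection{A sequence of triangles}

Define $b_0=b_1=1$ and $b_{k+2}=3b_{k+1}-b_k$, which gives $1,1,2,5,13,\dots$. Write $(b,c,d)=(b_k,b_{k+1},b_{k+2})$. By induction,
\[
b^2+c^2+1=3bc,\qquad bd=c^2+1 .
\]
A common divisor of $b$ and $d$ divides both $3c$ and $c^2+1$, so $b$ and $d$ are coprime. On $\R^2$ put
\[
\ell_k(x)=b^2x_1+c^2x_2,\qquad N_k(x)=\max\{-x_1,-x_2,\ell_k(x)\},\qquad\Delta_k=\{N_k\le1\}.
\]
The triangle $\Delta_k$ has vertices $(-1,-1)$, $P_k=(d/b,-1)$ and $Q_k=(-1,(b^2+1)/c^2)$. Both $P_k$ and $Q_{k+1}=(-1,b/d)$ lie on the line $H_k=0$, where $H_k(x)=bx_1+dx_2$. Consider the half-shear along this line,
\[
S_k(x)=x+\max\{H_k(x),0\}\cdot(d,-b).
\]
It is a homeomorphism that preserves $\Z^2$. It fixes the half-plane $H_k\le0$, which contains the bottom edge of $\Delta_k$. On the half-plane $H_k\ge0$ one computes
\[
-(S_kx)_2=\ell_k(x),\qquad \ell_{k+1}(S_kx)=-x_1 .
\]
So $S_k$ straightens the corner at $P_k$, sends $Q_k$ to $P_{k+1}$, and maps $\Delta_k$ onto $\Delta_{k+1}$. Set
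\[
\tau_k=(S_{k-1}\circ\dots\circ S_0)^{-1},\qquad g(x)=\max\{-x_1,-x_2\},\qquad g_k=g\circ\tau_k .
\]
Then $N_0\circ\tau_k=N_k$.

\begin{lemma}\label{lem:width}
If $k\ge2$ and $x\in\Z^2\setminus\{0\}$, then $g_k(x)+g_k(-x)\ge b_k$.
\end{lemma}

\begin{proof}
We have $g=N_0$ outside the cone over the edge $P_0Q_0$, and $g\ge-N_0/2$ on that cone. The map $S_0$ takes this edge to the segment from $(2,-1)$ to $(5,-1)$. This segment lies on the bottom edge of every later triangle, so the later shears fix it. Let $K$ be the cone over it. Then $g_k=N_k$ outside $K$, and $g_k(x)\ge x_2/2$ on $K$.

If neither $x$ nor $-x$ is in $K$, then $g_k(x)+g_k(-x)$ is the largest difference among the numbers $-x_1,-x_2,\ell_k(x)$. Two of these differences are
\[
\ell_k(x)+x_2=b\,(bx_1+dx_2),\qquad \ell_k(x)+x_1=c\,\big((3b-c)x_1+cx_2\big).
\]
They do not both vanish, since $x\neq0$. So one of them has absolute value at least $b$.

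Otherwise we may assume that $-x\in K$. Then $x\notin K$, $x_2\ge1$ and $x_1\ge-5x_2$. For $k\ge2$ we have $b\ge2$ and $c\ge5b/2$. Hence
\[
g_k(x)+g_k(-x)\ge\ell_k(x)-\tfrac12x_2\ge\big(c^2-5b^2-\tfrac12\big)x_2\ge b.\qedhere
\]
\end{proof}

\subsection{Vianna's tori and their neighbors}

Give $\CP^2$ the Fubini--Study form in which a line has area $3$, with moment map $\Phi\colon\CP^2\to\Delta_0$. For $\epsilon>0$ put
\[
O=\{x\in\Delta_0\mid x_1+x_2>-\epsilon\},\qquad W=\Phi^{-1}(O).
\]
The next lemma is Vianna's construction \cite{Via16}, together with a property used in \cite{Bre25,BHS24,Sch25}. We include the proof because we need all isotopies to stay inside $W$. For almost toric fibrations we refer to \cite{Sym03} and \cite[Chapter 8]{Eva23}.

\begin{lemma}\label{lem:vianna}
For each $k$ there is a local fibration by Lagrangian tori $T_k(x)\subset W$, with action coordinates $x\in\R^2$ near $0$, that has the following property. For $x$ outside finitely many rays, $T_k(x)$ is carried to $\Phi^{-1}(\tau_kx)$ by a Hamiltonian isotopy compactly supported in $W$.
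\end{lemma}

\begin{proof}
We construct almost toric fibrations $\Phi_k\colon\CP^2\to\Delta_k$ such that $W$ is the preimage of the star-shaped set $O_k=\tau_k^{-1}(O)$. Each has two nodes in $O_k$, one on each of the open segments from $0$ to $P_k$ and to $Q_k$. The branch cuts run along these segments from the nodes to the vertices. We then set $T_k(x)=\Phi_k^{-1}(x)$.

Nodal trades in small neighborhoods of $P_0$ and $Q_0$ give $\Phi_0$, which agrees with $\Phi$ elsewhere. Given $\Phi_k$, let $\nu$ be the node on the segment to $P_k$. Choose $\nu'\in O_k$ on the open segment from $0$ to $Q_{k+1}$. We slide $\nu$ to $\nu'$ as follows.

Complete $H=H_k$ to integral linear coordinates $(H,\sigma)$ with $\sigma(d,-b)=1$. Take a thin rectangle $R=\{|H|<\eta,\ \sigma_-<\sigma<\sigma_+\}$ around the segment $[\nu',\nu]$, inside the interior of $O_k$ and away from the other cut. Over $R$, the function $H$ generates a circle action that is free except at the focus-focus point $q$. The reduced space $\Sigma_h$ at level $h$ is an annulus, singular only at the image of $q$ in $\Sigma_0$. The fibers project to circles that foliate $\Sigma_h$, and $\sigma-\sigma_-$ is the area that a circle cuts off from the lower end.

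Apply to these foliations a compactly supported isotopy of $(\Phi_k^{-1}(R)\setminus\{q\})/S^1$ that preserves each $\Sigma_h$. Choose it so that the leaf through $q$ ends up cutting off area $\sigma(\nu')-\sigma_-$. The preimages of the new leaves are Lagrangian, and the fibration is unchanged near $q$ and near the boundary of $R$. Defining $\sigma$ again by area, we obtain an almost toric fibration $\Phi'\colon\CP^2\to\Delta_k$ with a node at $\nu'$ and a cut from $\nu'$ to $P_k$. This cut is transferred to the other side of $\nu'$ by the half-shear that straightens $P_k$. So $\Phi_{k+1}=S_k\circ\Phi'$ has the required form.

Now let $H(x)\ne0$. The fibers of $\Phi_k$ and $\Phi'$ over $x$ either coincide, or project to essential circles in the smooth annulus $\Sigma_{H(x)}$ that cut off equal areas. Two such circles are related by a compactly supported Hamiltonian isotopy, which lifts to $\Phi_k^{-1}(R)\subset W$. Thus $T_{k+1}(S_kx)$ is Hamiltonian isotopic to $T_k(x)$ in $W$, and the lemma follows by induction.
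\end{proof}

\subsection{Lifting to the chart}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $p$ be the fiber coordinate of $T^*T^{n-3}$. The level set on which $m_1+m_2+m_3=3(1+t)$ and $p$ is fixed reduces to $\CP^2$, with its form scaled by $1+t$. On this level set, $m_i=(1+t)(1+x_i)$ for $i=1,2$, where $x=\Phi$. The set $Y$ is the preimage of $\{x_1+x_2\ge0\}$ at $t=0$, $p=0$. So we can choose $\epsilon$ such that the preimage of $W$ lies in the chart for all small $(t,p)$.

For small $(y,t,p)$, let $L_k(y,t,p)\subset X$ be the preimage of $T_k(y/(1+t))$ in the level $(t,p)$. It is a Lagrangian torus, since the Hopf bundle is trivial over $T_k(x)$. Put $L_k=L_k(0,0,0)$, which for $k=0$ is the torus in \eqref{eq:model}. Lifting the isotopies of Lemma~\ref{lem:vianna}, we find that for $y$ outside finitely many rays, $L_k(y,t,p)$ is Hamiltonian isotopic to the product torus
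\begin{equation}\label{eq:product}
(m_1,m_2,m_3)=(1+t+y_1',\ 1+t+y_2',\ 1+t-y_1'-y_2'),\qquad y'=\tau_ky,
\end{equation}
at the same value of $p$.

Choose a basis of $H_1(L_k;\Z)$ consisting of lifts of the two basic cycles of $T_k(0)$, the Hopf circle, and a basis for $T^{n-3}$. The Liouville form of $\C^3$ has periods $(1+t)(\kappa_i+x_i)$ on the first two cycles, for some constants $\kappa_i\in\R$, and period $3(1+t)$ on the third. Hence $L_k(y,t,p)=L_k(u)$ with
\begin{equation}\label{eq:flux}
u=(y_1+\kappa_1t,\ y_2+\kappa_2t,\ 3t,\ p).
\end{equation}

We claim that $L_k$ is monotone and that $\kappa_i\in\Z$. Fix $y^0\in\Z^2$ off the exceptional rays. Take $y=sy^0$, $p=0$ and $t\in\{0,s\}$, with $s>0$ small. As $\delta_{L_0}=0$, the class $\delta$ of the torus \eqref{eq:product} has all its periods in $s\Z$. This property is preserved by Hamiltonian isotopy, so $\delta_{L_k}+u\in s\Z^n$. For $t=0$ we get $\delta_{L_k}\in s\Z^n$ for all small $s$, and hence $\delta_{L_k}=0$. Then $t=s$ gives $\kappa_i\in\Z$.

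Apply Lemma~\ref{lem:probe} to the torus \eqref{eq:product} and the chord on which $m_1+m_2$, $m_3$ and $p$ are constant. This chord lies in the chart. If $y'_1\ne y'_2$, we get
\[
e(L_k(u))\le\min\{m_1,m_2\}=1+t-g_k(y).
\]
So $f_k(u)=g_k(y)-t$ is a slope bound for $L_k$. If $u$ is integral, then $3y\in\Z^2$ by \eqref{eq:flux}. If also $y\ne0$, then Lemma~\ref{lem:width} gives
\[
f_k(u)+f_k(-u)=g_k(y)+g_k(-y)\ge b_k/3.
\]
Since $b_k\to\infty$, the hypotheses of Proposition~\ref{propA} hold with the subspace $\{y=0\}$.
\end{proof}

\section{A monotone chart in a flag manifold}\label{sec:flag}

Let $X=G/B$, and let $n$ be its complex dimension. This section is devoted to the following statement.

\begin{proposition}[Proposition~\ref{propC}]\label{prop:chart}
If $G$ has a simple factor of rank at least two, then $X$ has a monotone chart.
\end{proposition}

Granting it for the moment, we finish the proof of the main theorem.

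\begin{proof}[Proof of Theorem~\ref{thmD}]
If $G$ has a simple factor of rank at least two, combine Propositions~\ref{propB} and~\ref{propC}. Otherwise $X=(\CP^1)^r$ with $r\ge2$, a known case, see \cite[Theorem B]{DTVW26}. We recall how it follows from \cite{Via17}. The invariant used there is the convex hull of the boundaries of those Maslov index two classes that have a nonzero disk count. For Vianna's monotone tori in $\CP^1\times\CP^1$, these hulls contain arbitrarily many lattice points. Multiply the tori by equators. For a split almost complex structure, a disk of index two is nonconstant in only one factor, so the new hulls contain the old ones. Hence they too contain arbitrarily many lattice points.
\end{proof}

To prove Proposition~\ref{prop:chart}, we degenerate the union of two Schubert cells to a sum of line bundles over $\CP^1$. We then find $Y$ in this toric manifold and bring it back to $X$ by Moser's argument.

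\subsection{Coordinates and leading terms}

Let $U\subset B$ be the unipotent radical, $\rho$ the sum of the fundamental weights, and $v_\lambda$ a highest weight vector of the irreducible module $V(\lambda)$. Let $\gamma_i(z)$ be the image of $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ in the subgroup $\SL_2$ of the simple root $\alpha_i$.

Of the two Cartan integers of a pair of adjacent simple roots, at least one equals $-1$. So we can choose a reduced word $(i_1,\dots,i_n)$ for the longest element $w_0$ with $\langle\alpha_{i_2},\alpha_{i_1}^\vee\rangle=-1$. Write $\alpha=\alpha_{i_1}$, let $G_\alpha\cong\SL_2$ be its subgroup, and put
\[
g_j=\gamma_{i_1}(z_1)\cdots\gamma_{i_j}(z_j).
\]
The points $g_nB$ parametrize the open Schubert cell by $\C^n$. Omitting the first factor, we get coordinates $z=(z_2,\dots,z_n)$ on the cell $Z=Bs_\alpha w_0B/B$. Order the monomials $z^m$ lexicographically, with $z_n$ the most significant variable. We record how $B$ acts on $Z$.

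\begin{enumerate}
\item The maximal torus scales $z_j$ by the root $\beta_j=s_{i_2}\cdots s_{i_{j-1}}\alpha_{i_j}$. These are the positive roots other than $\alpha$, and $s_\alpha$ permutes them. So the integers $a_j=-\langle\beta_j,\alpha^\vee\rangle$ satisfy
\begin{equation}\label{eq:aj}
a_2=1,\qquad a_3+\dots+a_n=-1 .
\end{equation}
\item For $b\in U$ we have $b\,\gamma_i(z)=\gamma_i(z+c)\,b'$, where $c$ depends only on $b$, and $b'\in U$ depends polynomially on $b$ and $z$. So $b$ adds to each $z_j$ a polynomial in $z_2,\dots,z_{j-1}$. In particular, it changes $z^m$ by lower monomials.
\end{enumerate}

Let $\mathcal H_\lambda\subset\C[z_1,\dots,z_n]$ be the space of coefficients of $g_nv_\lambda$. These are the sections of the line bundle of weight $\lambda$, written on the open cell, and $\mathcal H_\lambda\mathcal H_{\lambda'}\subset\mathcal H_{\lambda+\lambda'}$. The lowest weight coefficient is a nonzero constant. For $\lambda=2\rho$, it is a section of an ample bundle that vanishes exactly off the open cell. We may therefore fix $N$ so large that
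\[
1,z_2,\dots,z_n\in\mathcal H_{2N\rho}.
\]
Put $V=V(2N\rho)$, with a Hermitian product invariant under $K=\mathrm{SU}(2)\subset G_\alpha$. Expand
\[
\psi(z)=\gamma_{i_2}(z_2)\cdots\gamma_{i_n}(z_n)\,v_{2N\rho}=\sum_mz^m\psi_m .
\]
Let $V_{\ge m}$ and $V_{>m}$ be the $G_\alpha$-submodules generated by the $\psi_{m'}$ with $m'\ge m$ and $m'>m$, respectively. Let $V_m$ be the orthogonal complement of $V_{>m}$ in $V_{\ge m}$, and let $\xi_m$ be the component of $\psi_m$ in $V_m$. The vectors $\gamma_{i_1}(z_1)\psi(z)$ span $V$, so $V=\bigoplus_mV_m$. Put
\[
A=\{m\mid\xi_m\ne0\}.
\]
By (2), an element of $U$ changes $\psi_m$ by a combination of the $\psi_{m'}$ with $m'>m$. So for $m\in A$, the module $V_m$ is irreducible with highest weight vector $\xi_m$. The vector $\psi_0$ has weight $s_\alpha w_0(2N\rho)$, so by (1) the highest weight of $V_m$ is
\begin{equation}\label{eq:dm}
d(m)=2N-\textstyle\sum_ja_jm_j .
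\end{equation}

\begin{lemma}\label{lem:exponents}
The set $A$ contains $0$, the unit vectors, $2N(1,1,\dots,1)$ and $2N(0,1,\dots,1)$.
\end{lemma}

\begin{proof}
Suppose that an element of $\mathcal H_{2N\rho}$ has leading term $z^m$, up to a nonzero polynomial factor in $z_1$. The corresponding functional on $V$ kills $\gamma_{i_1}(z_1)\psi_{m'}$ for all $z_1$ and all $m'>m$. The span of these $\psi_{m'}$ is stable under $B\cap G_\alpha$, and the elements $\gamma_{i_1}(z_1)$ represent a dense subset of $G_\alpha/(B\cap G_\alpha)$. So the functional kills $V_{>m}$. It does not kill $V_{\ge m}$, and thus $m\in A$. This accounts for $0$ and the unit vectors.

Since $\langle\rho,\alpha_i^\vee\rangle=1$, we have $\gamma_i(z)v_\rho=zv_\rho+f_iv_\rho$, where $f_i$ is the lowering operator. Applying this to the factors of $g_n$ from the right gives
\[
g_nv_\rho=z_3\cdots z_n\big(z_2\,\gamma_{i_1}(z_1)v_\rho+\gamma_{i_1}(z_1)f_{i_2}v_\rho\big)+(\text{terms lower in }z_3,\dots,z_n).
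\]
The coefficient of $v_\rho$ has leading term $z_1\cdot z_2z_3\cdots z_n$. The coefficient of $f_{i_2}v_\rho$ has leading term $z_1^2\cdot z_3\cdots z_n$. Their $2N$-th powers lie in $\mathcal H_{2N\rho}$ and give the last two elements.
\end{proof}

\subsection{The degeneration}

Let $S^1\subset K$ be the diagonal circle, and let $P_\alpha$ be the minimal parabolic subgroup of $\alpha$. Consider
\[
E=K\times_{S^1}Z=P_\alpha\times_BZ .
\]
The action map embeds $E$ in $X$ as the union of $Z$ and the open cell. Choose an integral vector $w$ such that $m\mapsto\langle w,m\rangle$ is strictly increasing on the finitely many exponents of $\psi$. For $s>0$, let $D_s$ act on $V_m$ by the scalar $s^{\langle w,m\rangle}$. It commutes with $K$. Since $\psi_m\in V_{\ge m}$,
\[
\psi^s(z):=D_s\,\psi(s^{-w_2}z_2,\dots,s^{-w_n}z_n)
\]
is a polynomial in $s$ whose value at $s=0$ is $\sum_{m\in A}z^m\xi_m$. This value is never zero, because $0\in A$. We obtain a smooth family of maps and closed forms
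\[
F_s\colon E\to\mathbb P(V),\quad [g,z]\mapsto[g\,\psi^s(z)],\qquad\omega_s=\tfrac1NF_s^*\omega_{\mathrm{FS}}\qquad(0\le s\le1),
\]
where a line has $\omega_{\mathrm{FS}}$-area one.

For $s>0$, the rescaling of $z$ identifies $(E,\omega_s)$ with an open subset of $X\subset\mathbb P(V)$, carrying the K\"ahler form $\frac1ND_s^*\omega_{\mathrm{FS}}$. This form has class $c_1(X)$. By Moser's theorem, it is diffeomorphic to $\omega_{2\rho}$.

For $s=0$, let $(\zeta_0,\zeta_1)$ be the first column of $g\in K$. As a smooth manifold, $E$ is the total space of $\bigoplus_j\mathcal O(a_j)\to\CP^1$, with homogeneous coordinates $(\zeta_0,\zeta_1,z_2,\dots,z_n)$. In an orthonormal basis of $V$, the components of $F_0$ are nonzero multiples of the monomials
\begin{equation}\label{eq:monomials}
\zeta_0^{d(m)-i}\zeta_1^{\,i}z^m,\qquad m\in A,\quad0\le i\le d(m).
\end{equation}
As $A$ contains $0$ and the unit vectors, $F_0$ is an equivariant holomorphic embedding of this toric variety. So $\omega_0$ is a toric K\"ahler form.

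\begin{lemma}\label{lem:moser}
Every compact subset of $(E,\omega_0)$ has a neighborhood that embeds symplectically in $(X,\omega_{2\rho})$.
\end{lemma}

\begin{proof}
All $\omega_s$ are nondegenerate. By Cartan's formula, $\frac{d}{ds}\omega_s$ has a primitive that is smooth in $s$. Near the compact set, the flow of Moser's vector field exists up to some time $s>0$, and it pulls $\omega_s$ back to $\omega_0$.
\end{proof}

\subsection{The moment image}

\begin{proof}[Proof of Proposition~\ref{prop:chart}]
The moment polytope of the closure of $F_0(E)$ is the convex hull of the exponents in \eqref{eq:monomials}, divided by $N$. By \eqref{eq:dm}, it is the part of
\[
\Pi=\big\{q\in\R_{\ge0}^{n+1}\mid q_0+q_1+\textstyle\sum_{j\ge2}a_jq_j=2\big\}
\]
where $(q_2,\dots,q_n)\in\frac1N\operatorname{conv}(A)$. The moment map matches torus orbits with open faces \cite[\S4.2]{Ful93}. The subset $F_0(E)$ is the locus where the coordinate $\zeta_0^{2N}$ or $\zeta_1^{2N}$ is nonzero. So it is the full preimage of the union $\Omega$ of those open faces whose closure contains $o_0=(2,0,0,\dots,0)$ or $o_1=(0,2,0,\dots,0)$. The set $\Omega$ is open in $\Pi$.

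Suppose that $q\in\Pi$ has $(q_2,\dots,q_n)\in\frac rN\operatorname{conv}(A)$ for some $r<1$. Then $q$ is a convex combination of a point of the polytope and a point of the edge $o_0o_1$, with positive weight on the latter. Hence $q\in\Omega$. By Lemma~\ref{lem:exponents}, $\frac1N\operatorname{conv}(A)$ contains $0$ and the points $(2q_2,2,\dots,2)$ with $0\le q_2\le1$. Taking $r=\frac12$, we see that $\Omega$ contains the compact convex sets
\[
\Omega_Y=\{q\in\Pi\mid q_2\le1,\ q_3=\dots=q_n=1\},\qquad\Gamma=\text{the segment from $o_0$ to $(1,\dots,1)$}.
\]
By Lemma~\ref{lem:moser}, a neighborhood of the preimage of $\Omega_Y\cup\Gamma$ embeds symplectically in $X$. To identify it, we use the fact that a symplectic toric manifold whose moment map is proper onto a convex set is determined by that set \cite{KL15}.

By \eqref{eq:aj}, the integral linear function $-\sum_{j\ge3}a_jq_j$ is primitive. Complete it by functions $p=(p_1,\dots,p_{n-3})$ to an integral coordinate system in $(q_3,\dots,q_n)$, and translate $p$ so that it vanishes at $(1,\dots,1)$. On $\Pi$ we have $q_0+q_1+q_2=2-\sum_{j\ge3}a_jq_j$. So $(q_0,q_1,q_2,p)$ are integral affine coordinates on $\Pi$. Near $\Omega_Y$, the polyhedron $\Pi$ is cut out by $q_0,q_1,q_2\ge0$, and
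\[
\Omega_Y=\{q_0+q_1+q_2=3,\ q_2\le1,\ p=0\}.
\]
This is the moment image of $Y$ in $\C^3\times T^*T^{n-3}$. We have thus embedded a neighborhood of $Y$ in $X$, with $L_0$ as the fiber over $(1,\dots,1)$.

Near $\Gamma$, the functions $(q_1,\dots,q_n)$ identify $\Pi$ with the standard orthant. So a neighborhood of the preimage of $\Gamma$ is an open subset of $\C^n$. In it, $L_0$ is the product of the circles of area one, and the preimage of $\Gamma$ is the cone over $L_0$. Every loop in $L_0$ bounds a disk in this cone, whose area is half its Maslov index. Therefore $\delta_{L_0}=0$.
\end{proof}

\section{The tori attached to seeds}\label{sec:cluster}

Theorem~\ref{thmD} is now proved. In this supplement we apply Proposition~\ref{propA} to the tori of \cite{CKKP24}. Assume that $G$ has a simple factor not of type $A_1,A_2,A_3,A_4$ or $B_2$. Without this assumption there are only finitely many seeds.

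Let $U^-$ be the opposite unipotent subgroup, and let $J=J_\uf\sqcup J_\fr$ index the unfrozen and frozen variables. A seed $t$ has an exchange matrix $\vep^t=(\vep_{kj})_{k\in J_\uf,\,j\in J}$. We quote the following facts, all of which precede \cite{CKKP24}.

\begin{enumerate}
\item[(C1)] The ring $\C[U^-]$ is generated by the cluster variables, which are weight vectors. The frozen ones are the minors $\Delta_{w_0\varpi_i,\varpi_i}$, one for each fundamental weight, and they never occur in denominators of Laurent expansions \cite{GLS11,GY21}. The matrices $\vep^t$ have full rank, and there are infinitely many cluster variables \cite[\S2, in particular Proposition 2.26]{BFZ05}. They are linearly independent \cite{GHKK18}.
\item[(C2)] Each seed gives a Newton--Okounkov polytope $\Delta_t\subset\R^J$ of the anticanonical bundle, with finitely generated saturated semigroup. Sections are viewed as elements of $\C[U^-]$, and the valuation selects an exponent of the Laurent expansion in the seed $t$. Mutation at $r$ acts on $\Delta_t$ by the tropicalized mutation. When $\vep_{rs}<0$, this replaces the coordinate $u_s$ by $u_s+|\vep_{rs}|\min\{u_r,0\}$ \cite{FO20}.
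\item[(C3)] The point $u_0=\sum_{s\in J_\fr}\mathbf e_s$ is interior to $\Delta_t$, and each facet inequality has the form $\langle v,u-u_0\rangle\ge-1$ with $v$ integral, see \cite{Ste22} and \cite[Proposition 4.20, Remark 4.22]{FH21}.
\item[(C4)] The smooth locus of the toric variety of $\Delta_t$ embeds symplectically in $G/B$ \cite{And13,HK15}. It contains the fibers over the interior of $\Delta_t$ and over the relative interiors of the facets.
\end{enumerate}
The torus $L_t$ of \cite{CKKP24} is the fiber over $u_0$.

\begin{theorem}[Theorem~\ref{thmE}]\label{thm:cluster}
The tori $L_t$ are monotone and represent infinitely many equivalence classes.
\end{theorem}

The following lemma replaces the case analysis of \cite[Section 6]{CKKP24}.

\begin{lemma}\label{lem:unbounded}
The entries $\vep^t_{rs}$ with $s$ frozen are unbounded as $t$ varies.
\end{lemma}

\begin{proof}
Suppose that they are bounded. We first show that all entries are bounded. In each seed, join $i$ and $j$ by an edge if $\vep_{ij}$ or $\vep_{ji}$ is nonzero. Every index is connected to a frozen one, since this holds in the initial seed and mutation preserves it. We show by induction on $d$ that the columns at distance at most $d$ from $J_\fr$ have a bound $M_d$ valid for all seeds.

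Let $j$ have distance $d+1$, let $i$ be a neighbor of $j$ at distance $d$, and let $k$ be unfrozen. By skew-symmetrizability, it suffices to bound one of $\vep_{kj}$ and $\vep_{jk}$. So we may assume that $\vep_{kj}\neq0$ and that $k$ has distance greater than $d$. Mutations at $j$ and $k$ do not alter a shortest path from $J_\fr$ to $i$, so column $i$ remains bounded by $M_d$ under them. If $\vep_{kj}\vep_{ji}>0$, mutation at $j$ changes $\vep_{ki}$ by at least $|\vep_{kj}|$, so $|\vep_{kj}|\le2M_d$. Otherwise mutate at $k$. If this changes $\vep_{ji}$, then it does so by at least $|\vep_{jk}|$, and $|\vep_{jk}|\le2M_d$. If not, it reverses the sign of $\vep_{kj}\vep_{ji}$, and we are in the previous case. Hence only finitely many matrices $\vep^t$ occur.

A vector in $\ker\vep^t\subset\R^J$ assigns degrees to the variables of the seed $t$. It determines the degrees of all other cluster variables by a rule that depends only on $\vep^t$. This kernel has dimension $\operatorname{rank}G$, so these gradings are exactly those given by real coweights $h$. Consider the vectors for which all cluster variables have nonnegative degree and the frozen degrees sum to $\langle2\rho,\rho^\vee\rangle$. They correspond to the dominant $h$ with $\langle2\rho,h\rangle=\langle2\rho,\rho^\vee\rangle$. So they form a compact set that depends only on $\vep^t$ and contains the grading by height, $h=\rho^\vee$.

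It follows that the cluster variables have bounded height. They then lie in a finite-dimensional subspace of $\C[U^-]$, which contradicts (C1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Let $v$ be the primitive inward normal of a facet. Along a path from $u_0$ to the relative interior of the facet, the circle $v$ sweeps out a disk of Maslov index two. Its area is the lattice distance from $u_0$ to the facet, which is at most $1$ by (C3). So $\delta_{L_t}(v)\le0$. The normals $v$ positively span, and therefore $\delta_{L_t}=0$.

Let $s$ be frozen and $\vep_{rs}<0$. By (C1), we have $u_s\ge0$ on every cluster polytope. Applying this after mutation at $r$, as is done in \cite[Section 4]{CKKP24}, we get
\begin{equation}\label{eq:wall}
u_s+|\vep_{rs}|\min\{u_r,0\}\ge0\quad\text{on }\Delta_t .
\end{equation}
Both $1$ and $\Delta_{w_0\varpi_i,\varpi_i}$ are sections of the bundle of weight $\varpi_i$. So every monomial in the frozen variables with exponents at most $2$ is an anticanonical section, and $u_0\pm\mathbf e_s\in\Delta_t$. Thus each normal $v$ in (C3) pairs with $\mathbf e_s$ to $0$ or $\pm1$.

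For generic small $u$, Lemma~\ref{lem:probe} therefore applies to the chord through $u_0+u$ in the direction $\mathbf e_s$. The lower end of this chord satisfies \eqref{eq:wall}, which gives
\[
e(L_t(u))\le1+u_s+|\vep_{rs}|\min\{u_r,0\}.
\]
So $f(u)=-u_s-|\vep_{rs}|\min\{u_r,0\}$ is a slope bound, and $f(u)+f(-u)=|\vep_{rs}|\,|u_r|$. Mutation at $r$ reverses the sign of $\vep_{rs}$, so Lemma~\ref{lem:unbounded} provides seeds with $\vep_{rs}\to-\infty$. Proposition~\ref{propA} applies to them, with the subspace $\{u_r=0\}$.
\end{proof}

\end{document}
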